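\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{\bf\Large A short proof of the $(2,p)$-norm Tur\'an theorem\\ for the generalized triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $(2,p)$-norm of a $3$-graph is the sum of the $p$-th powers of its codegrees.
Chen--I\v{l}kovi\v{c}--Le\'on--Liu--Pikhurko proved that, for every real $p\ge 1$ and all large $n$, a complete $3$-partite $3$-graph maximizes this norm among the $n$-vertex $3$-graphs with no generalized triangle $F_5$, and that this problem is degree-stable.

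We give a short, self-contained proof of both statements.
Its main step is a single double count, valid for all $p\ge 1$, which finds an edge whose three pair-neighborhoods cover almost all vertices.
The proof uses no symmetrization, Steiner triple systems, removal lemma, or numerical estimates.

\medskip
\noindent\textbf{Keywords:} generalized triangle, cancellative hypergraphs, degree powers, stability, double counting.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{SEC:Introduction}

A \textbf{$3$-graph} $\cH$ is a set of triples, called edges, from a finite vertex set $V(\cH)$.
We abbreviate $\{u,v\}$ to $uv$ and $\{u,v,w\}$ to $uvw$.
The \textbf{neighborhood} of a pair $uv$ is $N_{\cH}(uv)\coloneqq\{w \colon uvw\in\cH\}$, and its \textbf{codegree} is $d_{\cH}(uv)\coloneqq|N_{\cH}(uv)|$.
A vertex set is \textbf{independent} if no edge contains two of its vertices, and $\cH$ is \textbf{$3$-partite} if $V(\cH)$ can be split into three independent sets.

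For a real number $p>0$, the \textbf{$(2,p)$-norm} of $\cH$ and the \textbf{$(2,p)$-degree} of a vertex $v$ are
\begin{align*}
    \norm{\cH}_{2,p}\coloneqq\sum_{T\in\binom{V(\cH)}{2}}d_{\cH}(T)^p
    \quad\text{and}\quad
    d_{\cH,2,p}(v)\coloneqq\norm{\cH}_{2,p}-\norm{\cH-v}_{2,p}.
\end{align*}
Write $\delta_{2,p}(\cH)$ for the smallest $(2,p)$-degree in $\cH$.
The \textbf{generalized triangle} is the $3$-graph $F_5\coloneqq\{123,124,345\}$.
Let $\mathrm{ex}_{2,p}(n,F_5)$ be the largest $(2,p)$-norm of an $n$-vertex $3$-graph that is \textbf{$F_5$-free}, that is, has no subgraph isomorphic to $F_5$, and put
\begin{align*}
    \mathrm{exdeg}_{2,p}(n,F_5)\coloneqq\frac{(p+2)\cdot\mathrm{ex}_{2,p}(n,F_5)}{n}.
\end{align*}

Since $\norm{\cH}_{2,1}=3|\cH|$, the case $p=1$ is the ordinary Tur\'an problem for $F_5$.
Following work of Bollob\'as~\cite{Bol74}, it was solved for large $n$ by Frankl--F\"uredi~\cite{FF83}.
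For stability in this case see~\cite{KM04,Liu19}, and for degree-stability see~\cite{LMR23,LRW24}.
Balogh--Clemen--Lidick\'y~\cite{BCL22} treated $p=2$.
The whole range $p\ge1$ is covered by the following theorem of Chen--I\v{l}kovi\v{c}--Le\'on--Liu--Pikhurko.

\begin{theorem}[{\cite[Theorem~1.1]{CILLP24}}]\label{THM:main}
    Let $p\ge1$ be real. There are $\varepsilon>0$ and $N_0$ with the following properties for all $n\ge N_0$.
    \begin{enumerate}[label=(\roman*)]
        \item\label{THM:main-1} If $\cH$ is an $F_5$-free $3$-graph on $n$ vertices and $\delta_{2,p}(\cH)\ge(1-\varepsilon)\cdot\mathrm{exdeg}_{2,p}(n,F_5)$, then $\cH$ is $3$-partite.
        \item\label{THM:main-2} Some complete $3$-partite $3$-graph on $n$ vertices has $(2,p)$-norm $\mathrm{ex}_{2,p}(n,F_5)$.
    \end{enumerate}
\end{theorem}

The proof in~\cite{CILLP24} is the only one that we know of for general $p$.
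It uses the Hypergraph Removal Lemma and the symmetrization framework of Chen--Liu~\cite{CL24} to pass to blowups of Steiner triple systems.
Systems on at least seven points are then excluded by an induction on $p$, which needs results on graph inducibility and inequalities checked by computer.
One source of difficulty is that the best part sizes are unbalanced for large $p$ and are not known explicitly.

In this note, we prove Theorem~\ref{THM:main} directly. Define
\begin{align*}
    h(x,y,z)\coloneqq x^pyz+xy^pz+xyz^p
    \quad\text{and}\quad
    \lambda\coloneqq\max\left\{h(x,y,z)\colon x,y,z\ge0,\ x+y+z=1\right\}.
\end{align*}
The complete $3$-partite $3$-graph with part sizes $n_1,n_2,n_3$ is $F_5$-free and has $(2,p)$-norm $h(n_1,n_2,n_3)$. Hence
\begin{align}\label{equ:lower}
    \mathrm{ex}_{2,p}(n,F_5)\ge(\lambda-o(1))n^{p+2}.
\end{align}
Our main tool is the next inequality. It gives the matching upper bound, and it also shows that a nearly extremal $3$-graph becomes $3$-partite when $o(n)$ vertices are deleted.

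\begin{theorem}\label{THM:induced}
    Let $p\ge1$ be real and let $\cH$ be an $F_5$-free $3$-graph on $n$ vertices.
    Then there is a set $U\subset V(\cH)$ such that the induced subgraph $\cH[U]$ is $3$-partite and
    \begin{align*}
        \norm{\cH}_{2,p}\le\left(\frac{|U|+3}{n}\right)^{p/2}\lambda n^{p+2}+3pn^{p+1}.
    \end{align*}
\end{theorem}

The idea is to evaluate $h$ at the three codegrees of each edge and at a rescaling of them.
We then need nothing about $\lambda$ beyond its definition as a maximum.

\medskip
\noindent\textbf{Remarks.}
The step that we believe to be new is Lemma~\ref{LEMMA:key}. The ideas around it have the following sources.
\begin{itemize}
    \item The closest earlier argument is Liu's proof for $p=1$~\cite{Liu19}, which also counts with reciprocal weights and obtains the three parts as neighborhoods of pairs.
    It bounds common links by Mantel's theorem, which loses a constant factor when the parts are unbalanced.
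    The inequalities~\eqref{equ:sandwich}, which we use instead, were suggested by their entropic counterparts in the work of Chao--Yu~\cite{CY24}.
    The identity~\eqref{equ:reciprocal} is folklore.
    \item Deleting the edges through pairs of codegree at most two is a standard device for $F_5$; see e.g.\ Li--Lu~\cite{LL26}.
    \item The use of common links in Section~\ref{SUBSEC:degree} is adapted from the vertex-extension arguments in~\cite[Lemma~4.4]{LMR23} and~\cite[Section~4.2]{CILLP24}; here all leftover vertices are treated at once.
    Section~\ref{SUBSEC:exact} is a form of Simonovits' progressive induction~\cite{Sim68}.
\end{itemize}
No result from these papers is assumed in our proofs.

Section~\ref{SEC:Prelim} collects some elementary facts.
We prove Theorem~\ref{THM:induced} in Section~\ref{SEC:induced} and deduce Theorem~\ref{THM:main} in Section~\ref{SEC:main}.
Section~\ref{SEC:Remark} comments on the range $p<1$.

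%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{SEC:Prelim}

Until Section~\ref{SEC:Remark}, the real number $p\ge1$ is fixed.
The \textbf{link} of a vertex $v$ is $L_{\cH}(v)\coloneqq\{yz\colon vyz\in\cH\}$.
We write $N_{\cH}(v)$ for the set of vertices other than $v$ that share an edge with $v$.
Subscripts are dropped when the $3$-graph is clear.

On $\mathbb{R}_{\ge0}^3$, the function $h$ is convex in each variable separately and homogeneous of degree $p+2$.
Clearly $\lambda>0$, and homogeneity gives
\begin{align}\label{equ:homogeneous}
    h(x,y,z)\le\lambda(x+y+z)^{p+2}\quad\text{for all}\quad x,y,z\ge0.
\end{align}
A pair $T$ lies in exactly $d(T)$ edges, so
\begin{align}\label{equ:edge-sum}
    \norm{\cH}_{2,p}=\sum_{abc\in\cH}w(abc),
    \quad\text{where}\quad
    w(abc)\coloneqq d(bc)^{p-1}+d(ac)^{p-1}+d(ab)^{p-1}.
\end{align}
In place of the $(2,p)$-degree of $v$, it is convenient to use
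\begin{align}\label{equ:D}
    D(v)\coloneqq\sum_{yz\in L(v)}\left(p\cdot d(yz)^{p-1}+d(vy)^{p-1}+d(vz)^{p-1}\right).
\end{align}

\begin{fact}\label{FACT:basic}
    Let $\cH$ be a $3$-graph on $n$ vertices.
    \begin{enumerate}[label=(\roman*)]
        \item\label{FACT:basic-1} Every subgraph $\cG\subset\cH$ satisfies $\norm{\cH}_{2,p}\le\norm{\cG}_{2,p}+3pn^{p-1}|\cH\setminus\cG|$.
        \item\label{FACT:basic-2} Every vertex $v$ satisfies $d_{\cH,2,p}(v)\le D(v)$, and $\sum_vD(v)=(p+2)\norm{\cH}_{2,p}$.
    \end{enumerate}
\end{fact}
\begin{proof}[Proof of Fact~\ref{FACT:basic}]
    For $d\ge1$ we have $d^p-(d-1)^p\le pd^{p-1}$.
    Thus deleting one edge lowers the norm by at most $3pn^{p-1}$, which gives~\ref{FACT:basic-1}.
    Each vertex $y\ne v$ lies in $d(vy)$ pairs of $L(v)$, so the same inequality yields
    \begin{align*}
        d_{\cH,2,p}(v)=\sum_{y\ne v}d(vy)^p+\sum_{yz\in L(v)}\left(d(yz)^p-(d(yz)-1)^p\right)\le D(v).
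    \end{align*}
    Finally, an edge $abc$ contributes $(p+2)w(abc)$ to $\sum_vD(v)$, and we apply~\eqref{equ:edge-sum}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{THM:induced}}\label{SEC:induced}

A $3$-graph is \textbf{cancellative} if the neighborhood of every pair is independent.
Let $abc$ be an edge of a cancellative $3$-graph on $n$ vertices.
The sets $N(ab)$, $N(ac)$, $N(bc)$ are pairwise disjoint: if, say, $u\in N(ab)\cap N(ac)$, then the edge $acu$ contains the two vertices $c,u$ of $N(ab)$.
Moreover, $N(a)$ contains $N(ab)$ and $N(ac)$, and it is disjoint from $N(bc)$ because $N(bc)$ is an independent set containing $a$.
Therefore
\begin{align}\label{equ:sandwich}
    d(ab)+d(ac)\le|N(a)|\le n-d(bc).
\end{align}
Also, since each $b\in N(a)$ lies in exactly $d(ab)$ pairs of $L(a)$,
\begin{align}\label{equ:reciprocal}
    \sum_{bc\in L(a)}\left(\frac{1}{d(ab)}+\frac{1}{d(ac)}\right)=|N(a)|.
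\end{align}

\begin{lemma}\label{LEMMA:key}
    Let $\cG$ be a nonempty cancellative $3$-graph on $n$ vertices, and let $s$ be the maximum of $d(ab)+d(ac)+d(bc)$ over its edges $abc$. Then
    \begin{align*}
        \norm{\cG}_{2,p}\le\left(\frac{s}{n}\right)^{p/2}\lambda n^{p+2}.
    \end{align*}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:key}]
    Consider a vertex $a$ and a pair $bc\in L(a)$. Put
    \begin{align*}
        \alpha\coloneqq d(bc),\quad\beta\coloneqq d(ac),\quad\gamma\coloneqq d(ab),\quad
        \sigma\coloneqq\alpha+\beta+\gamma,\quad\text{and}\quad t\coloneqq\frac{|N(a)|}{\beta+\gamma}.
    \end{align*}
    By~\eqref{equ:sandwich}, we have $t\ge1$ and $\alpha+t\beta+t\gamma\le n$.
    As $p\ge1$, each term of $h$ has total degree at least two in the last two variables. So~\eqref{equ:homogeneous} gives
    \begin{align*}
        h(\alpha,\beta,\gamma)\le\lambda\sigma^{p+2}
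        \quad\text{and}\quad
        t^2h(\alpha,\beta,\gamma)\le h(\alpha,t\beta,t\gamma)\le\lambda n^{p+2}.
    \end{align*}
    Since $h(\alpha,\beta,\gamma)=\alpha\beta\gamma\cdot w(abc)$, the geometric mean of these two bounds reads
    \begin{align*}
        t\alpha\beta\gamma\cdot w(abc)\le\lambda(\sigma n)^{1+p/2}.
    \end{align*}
    Dividing by $t\beta\gamma\sigma$ and using $\sigma\le s$, we get
    \begin{align}\label{equ:local}
        \frac{\alpha}{\sigma}\cdot w(abc)
        \le\lambda n(sn)^{p/2}\cdot\frac{1}{|N(a)|}\left(\frac1\beta+\frac1\gamma\right).
    \end{align}
    Now sum~\eqref{equ:local} over all $a$ and all $bc\in L(a)$.
    On the left, each edge appears three times, with coefficients $\alpha/\sigma$, $\beta/\sigma$, $\gamma/\sigma$ adding up to one. So the total is $\norm{\cG}_{2,p}$ by~\eqref{equ:edge-sum}.
    On the right, each vertex $a$ with nonempty link contributes exactly $\lambda n(sn)^{p/2}$ by~\eqref{equ:reciprocal}.
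    Hence $\norm{\cG}_{2,p}\le\lambda n^2(sn)^{p/2}$, as required.
\end{proof}

It remains to pass from $F_5$-free $3$-graphs to cancellative ones.

\begin{proof}[Proof of Theorem~\ref{THM:induced}]
    Starting from $\cH$, as long as some pair has codegree one or two, delete all edges containing it.
    Let $\cG$ be the resulting $3$-graph.
    Each pair is used at most once, so $|\cH\setminus\cG|\le n^2$, and Fact~\ref{FACT:basic}~\ref{FACT:basic-1} gives
    \begin{align}\label{equ:core}
        \norm{\cH}_{2,p}\le\norm{\cG}_{2,p}+3pn^{p+1}.
    \end{align}
    The $3$-graph $\cG$ is cancellative. Indeed, if two vertices $x,y\in N_{\cG}(uv)$ lie in an edge of $\cG$, then $d_{\cG}(xy)\ge3$. So $xyz\in\cG$ for some $z\notin\{u,v\}$, and $\{uvx,uvy,xyz\}$ is a copy of $F_5$.

    If $\cG$ is empty, take $U\coloneqq\emptyset$.
    Otherwise, let $abc\in\cG$ attain the maximum $s$ in Lemma~\ref{LEMMA:key}, and put
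    \begin{align*}
        V_1\coloneqq N_{\cG}(bc)\setminus\{a\},\quad
        V_2\coloneqq N_{\cG}(ac)\setminus\{b\},\quad
        V_3\coloneqq N_{\cG}(ab)\setminus\{c\}.
    \end{align*}
    These sets are pairwise disjoint. Their union $U$ has size $s-3$ and avoids $a,b,c$.
    If an edge $xyz$ of $\cH[U]$ had $x,y\in V_1$, then $\{bcx,bcy,xyz\}$ would be a copy of $F_5$ in $\cH$.
    The same applies to $V_2$ and $V_3$, so $\cH[U]$ is $3$-partite.
    The desired inequality follows from~\eqref{equ:core} and Lemma~\ref{LEMMA:key}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}

\subsection{Degree-stability}\label{SUBSEC:degree}

Theorem~\ref{THM:induced} supplies three parts that cover almost all vertices.
We show that the link of every vertex is almost complete between two of them.

\begin{proof}[Proof of Theorem~\ref{THM:main}~\ref{THM:main-1}]
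    Suppose that no choice of $\varepsilon$ and $N_0$ works.
    Then there is a sequence of $F_5$-free $3$-graphs $\cH$ on $n\to\infty$ vertices, none of them $3$-partite, with $\delta_{2,p}(\cH)\ge(1-o(1))\cdot\mathrm{exdeg}_{2,p}(n,F_5)$.
    All asymptotic notation below refers to this sequence and is uniform over vertices and pairs, and $n$ is assumed to be large.
    By~\eqref{equ:lower} and Fact~\ref{FACT:basic}~\ref{FACT:basic-2},
    \begin{align}\label{equ:min-D}
        D(v)\ge\left((p+2)\lambda-o(1)\right)n^{p+1}\quad\text{for every}\quad v\in V(\cH).
    \end{align}
    Summing over $v$ gives $\norm{\cH}_{2,p}\ge(\lambda-o(1))n^{p+2}$.
    By Theorem~\ref{THM:induced}, there is a set $U$ of $n-o(n)$ vertices such that $\cH[U]$ is $3$-partite, say with parts $V_1,V_2,V_3$.
    Passing to a subsequence, assume that $|V_i|/n\to x_i$ for each $i$. Note that $x_1+x_2+x_3=1$.

    Only $o(n^3)$ edges are not contained in $U$, so Fact~\ref{FACT:basic}~\ref{FACT:basic-1} gives
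    \begin{align*}
        \norm{\cH}_{2,p}\le\norm{\cH[U]}_{2,p}+o(n^{p+2})\le\left(h(x_1,x_2,x_3)+o(1)\right)n^{p+2}.
    \end{align*}
    Hence $h(x_1,x_2,x_3)=\lambda$, and in particular every $x_i$ is positive.
    At a maximum in the interior of the simplex, the three partial derivatives of $h$ are equal.
    By Euler's identity $\sum_ix_i\,\partial_ih=(p+2)h$, their common value is $(p+2)\lambda$. That is,
    \begin{align}\label{equ:Lagrange}
        x_jx_k\left(px_i^{p-1}+x_j^{p-1}+x_k^{p-1}\right)=(p+2)\lambda
        \quad\text{whenever}\quad\{i,j,k\}=\{1,2,3\}.
    \end{align}
    The bracket is at most $p+2$, so $x_jx_k\ge\lambda$.

    For $\{i,j,k\}=\{1,2,3\}$, let $K_i$ be the set of pairs with one vertex in $V_j$ and one in $V_k$.
    Thus $|K_i|=(x_jx_k+o(1))n^2\ge(\lambda-o(1))n^2$.
    Say that a vertex $v\in V(\cH)$ has \textbf{type $i$} if $|K_i\setminus L(v)|\le\lambda n^2/5$.
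    Let $L_U(v)$ be the set of pairs of $L(v)$ that lie inside $U$, and note that $|L(v)\setminus L_U(v)|=o(n^2)$.

    \begin{claim}\label{CLAIM:type}
        If $L_U(v)\subset K_i$, then $v$ has type $i$.
    \end{claim}
    \begin{proof}[Proof of Claim~\ref{CLAIM:type}]
        Let $yz\in L_U(v)$ with $y\in V_j$ and $z\in V_k$.
        We have $N(yz)\cap U\subset V_i$ by the choice of the parts, while $N(vy)\cap U\subset V_k$ and $N(vz)\cap U\subset V_j$ by the assumption.
        So, by~\eqref{equ:Lagrange}, the term of $yz$ in~\eqref{equ:D} is at most
        \begin{align*}
            \left(px_i^{p-1}+x_k^{p-1}+x_j^{p-1}+o(1)\right)n^{p-1}
            =\left(\frac{(p+2)\lambda}{x_jx_k}+o(1)\right)n^{p-1}.
        \end{align*}
        The pairs of $L(v)\setminus L_U(v)$ contribute $o(n^{p+1})$ in total.
        Comparing with~\eqref{equ:min-D}, we obtain $|L_U(v)|\ge(x_jx_k-o(1))n^2$, and hence $|K_i\setminus L(v)|=o(n^2)$.
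    \end{proof}

    \begin{claim}\label{CLAIM:apart}
        Let $u\ne v$ be vertices such that $u$ has type $i$ and $|L(v)\cap K_i|\ge\lambda n^2/4$. Then no edge contains both $u$ and $v$.
        In particular, the vertices of type $i$ form an independent set in $\cH$.
    \end{claim}
    \begin{proof}[Proof of Claim~\ref{CLAIM:apart}]
        We have $|L(u)\cap L(v)|\ge\lambda n^2/4-\lambda n^2/5>n$.
        If $uvx$ were an edge, then some pair $yz\in L(u)\cap L(v)$ would avoid $x$, and $\{yzu,yzv,uvx\}$ would be a copy of $F_5$.
        For the last assertion, a vertex $v$ of type $i$ has $|L(v)\cap K_i|\ge|K_i|-\lambda n^2/5\ge\lambda n^2/4$.
    \end{proof}

    Every $u\in V_i$ satisfies $L_U(u)\subset K_i$, so it has type $i$ by Claim~\ref{CLAIM:type}.
    By Claim~\ref{CLAIM:apart}, each $V_i$ is therefore independent in the whole of $\cH$.

    Now let $v$ be any vertex of $\cH$. By the previous paragraph, $L_U(v)\subset K_1\cup K_2\cup K_3$.
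    Each term in~\eqref{equ:D} is at most $(p+2)n^{p-1}$, so~\eqref{equ:min-D} gives $|L_U(v)|\ge(\lambda-o(1))n^2$.
    Thus $|L(v)\cap K_i|\ge\lambda n^2/4$ for some $i$.
    Claim~\ref{CLAIM:apart} shows that $N(v)\cap V_i=\emptyset$.
    Hence $L_U(v)\subset K_i$, and $v$ has type $i$ by Claim~\ref{CLAIM:type}.

    So every vertex has a type. By Claim~\ref{CLAIM:apart}, three independent sets cover $V(\cH)$, which contradicts the assumption that $\cH$ is not $3$-partite.
\end{proof}

\subsection{The exact value}\label{SUBSEC:exact}

\begin{proof}[Proof of Theorem~\ref{THM:main}~\ref{THM:main-2}]
    Put $q\coloneqq p+2$ and $f(n)\coloneqq\mathrm{ex}_{2,p}(n,F_5)$.
    For $n\ge3$, let $g(n)$ be the maximum of $h(n_1,n_2,n_3)$ over positive integers with sum $n$, and let $\rho(n)\coloneqq f(n)/g(n)\ge1$.
    We must show that $\rho(n)=1$ for all large $n$.
    Fix $\varepsilon\in(0,1)$ and an integer $N\ge q^2/\varepsilon$ such that~\ref{THM:main-1} holds for all $n\ge N$.

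    Let $n>N$, and let $(n_1,n_2,n_3)$ attain $g(n-1)$.
    By Euler's identity, some partial derivative of $h$ at this point is at least $q\cdot g(n-1)/n$.
    Increasing that coordinate by one and using the convexity of $h$ in it, we get
    \begin{align*}
        g(n)\ge\left(1+\frac qn\right)g(n-1).
    \end{align*}
    Suppose that $\rho(n)>1$.
    Then an extremal $3$-graph on $n$ vertices is not $3$-partite.
    By~\ref{THM:main-1}, it has a vertex of $(2,p)$-degree less than $(1-\varepsilon)qf(n)/n$.
    Deleting this vertex shows that $f(n-1)\ge(1-(1-\varepsilon)q/n)f(n)$. Therefore
    \begin{align*}
        \frac{\rho(n-1)}{\rho(n)}
        \ge\left(1-\frac{(1-\varepsilon)q}{n}\right)\left(1+\frac qn\right)
        \ge1+\frac{\varepsilon q}{n}-\frac{q^2}{n^2}
        \ge1+\frac{\varepsilon}{n}.
    \end{align*}
    In particular $\rho(n-1)>1$, so the step can be repeated down to $N$. This gives
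    \begin{align*}
        \rho(N)\ge\prod_{m=N+1}^{n}\left(1+\frac{\varepsilon}{m}\right).
    \end{align*}
    The left side is fixed, while the product tends to infinity with $n$.
    Hence $\rho(n)>1$ for only finitely many $n$, and any $N_0\ge N$ that exceeds all of them works for both parts of Theorem~\ref{THM:main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{SEC:Remark}

The same count recovers two density bounds for $p<1$, which were derived in~\cite{CILLP24} from results on feasible regions.
Let $\cG$ be a cancellative $3$-graph on $n$ vertices. By~\eqref{equ:sandwich} and~\eqref{equ:reciprocal},
\begin{align*}
    \sum_{a\in V(\cG)}\ \sum_{bc\in L(a)}\left(\frac{1}{d(ab)}+\frac{1}{d(ac)}\right)\frac{1}{n-d(bc)}\le n.
\end{align*}
For $0<x,y<n$, the rearrangement inequality gives $\frac{1}{x(n-y)}+\frac{1}{y(n-x)}\ge\frac{1}{x(n-x)}+\frac{1}{y(n-y)}$.
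Applying this to every two of the three codegrees of each edge, we obtain
\begin{align*}
    \sum_{T\colon d(T)>0}\frac{1}{n-d(T)}\le\frac n2.
\end{align*}
Consequently, for every $p>0$,
\begin{align*}
    \norm{\cG}_{2,p}\le\frac n2\cdot\max_{0\le x\le n}x^p(n-x)=\frac{p^p}{2(p+1)^{p+1}}\,n^{p+2}.
\end{align*}
For $p=1/2$ this reads $\norm{\cG}_{2,1/2}\le3^{-3/2}n^{5/2}$, while Lemma~\ref{LEMMA:key} with $p=1$ gives $\norm{\cG}_{2,1}\le n^3/9$.
H\"older's inequality then yields $\norm{\cG}_{2,p}\le3^{-p-1}n^{p+2}$ for all $p\in[1/2,1]$.

When $p\le1$, deleting an edge lowers the norm by at most $3$.
By the deletion step in Section~\ref{SEC:induced}, both bounds therefore hold for $F_5$-free $3$-graphs in this range, with an additional term $3n^2$.
These are the upper bound on the density in~\cite[Theorem~1.2]{CILLP24} and the first assertion of~\cite[Theorem~1.3]{CILLP24}.
We have not treated the remaining assertions of those two theorems, or the results of~\cite{CILLP24} on expansions of graphs.

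%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
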